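\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\wt}{\widetilde}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\Dc}{\overline D^{\,c}}
\newcommand{\n}{\mathbf n}

\title{\bf Tangential limits for harmonic functions with respect to $\phi(\Delta)$: a short proof by rotation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang and Kim proved that a regular harmonic function for $\phi(\Delta)=-\phi(-\Delta)$ in a $C^{1,1}$ open set has tangential limits at almost every boundary point, provided that its exterior data are locally $L^p$-H\"older continuous of order $\beta>1/p$. Their proof relies on sharp Poisson kernel estimates and on the boundary Harnack principle. We give a short proof that uses neither. Only the integrals of the Poisson kernel along lines transversal to the boundary matter, and these are controlled by rotation invariance and the interior Harnack inequality. Two hypotheses of the original theorem turn out to be unnecessary.
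\end{abstract}

\section{Introduction}

By Fatou's theorem, the Poisson integral of an $L^p$ function converges nontangentially at almost every boundary point. Littlewood \cite{L} showed that tangential convergence can fail. It is restored, in suitable regions, when the data have some smoothness; see \cite{NRS,Do} for the Laplacian and \cite{BDM} for elliptic operators in divergence form.

For non-local operators the data live on the whole complement of the domain. Bass and You \cite{BY,BY2} obtained nontangential limits for $\Delta^{\alpha/2}$ with $L^p$-H\"older data. Mizuta \cite{Mi} obtained tangential limits in the half-space from the explicit Poisson kernel. Kang and Kim \cite{KK2} extended his theorem to $C^{1,1}$ open sets and to a large class of operators $\phi(\Delta)$. They use the sharp Poisson kernel estimates of \cite{KK1}, the boundary Harnack principle of \cite{KM2}, and a differentiation theorem with a weight that is singular at the boundary. Kang \cite{Ka} later treated further L\'evy processes, again as an application of sharp Poisson kernel estimates. For the $L^2$ theory of $\Delta^{\alpha/2}$ in Lipschitz domains, see \cite{CFR}.

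Our aim is to prove the theorem of Kang and Kim without these three tools. The argument rests on two observations. First, in a boundary chart the data satisfy a pointwise H\"older inequality whose constant depends only on the horizontal variables. So we only need the integral of the Poisson kernel along vertical lines, and the form of its singularity at the boundary is irrelevant. Second, the Poisson kernel is dominated by that of the complement of an exterior ball, which is essentially radial by Harnack's inequality. The integral of a radial function across a shell is controlled by its total mass, and here the total mass is just the probability of hitting the ball.

We now fix notation. Throughout, $d\ge2$, points of $\R^d$ are written $z=(\wt z,z_d)$, $e_d=(0,\dots,0,1)$, and $\delta_D(x)=\operatorname{dist}(x,\partial D)$. Lebesgue measure is denoted by $|\cdot|$, Hausdorff measure by $\mathcal H^{d-1}$, and averages by $\fint$. We impose the following conditions on $\phi$, labelled as in \cite{KK2}.

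\medskip
\noindent{\bf(A-1)} $\phi$ is a complete Bernstein function.

\noindent{\bf(A-2)} $\phi(0+)=0$ and $\phi(\lambda)\to\infty$ as $\lambda\to\infty$.

\noindent{\bf(A-3)} For some $\sigma,\lambda_0>0$ and $\delta\in(0,1]$, $\phi'(\lambda t)\le\sigma t^{-\delta}\phi'(\lambda)$ whenever $t\ge1$, $\lambda\ge\lambda_0$.

\noindent{\bf(A-4)} If $d=2$, then for some $\sigma_0>0$ and $\delta_0\in(0,2\delta)$, $\phi'(\lambda t)\ge\sigma_0t^{-\delta_0}\phi'(\lambda)$ whenever $t\ge1$, $\lambda\ge\lambda_0$.

\noindent{\bf(A-6)} $\int_0^1\lambda^{d/2-1}\phi(\lambda)^{-1}\rd\lambda<\infty$.
\medskip

Let $X=(X_t,\P_x)$ be the L\'evy process with characteristic exponent $\phi(|\zeta|^2)$. For an open set $U$, put $\tau_U=\inf\{t\ge0:X_t\notin U\}$. Functions of $X_{\tau_U}$, including indicators, are taken to be $0$ when $\tau_U=\infty$.

\begin{definition}
An open set $D$ is $C^{1,1}$ with characteristics $(R,\Lambda)$ if each boundary point is the origin of an orthonormal coordinate system in which
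\[
D\cap B(0,R)=\{y\in B(0,R):y_d>\Gamma(\wt y)\}.
\]
Here $\Gamma:\R^{d-1}\to\R$ satisfies $\Gamma(0)=0$, $\nabla\Gamma(0)=0$, $|\nabla\Gamma|\le\Lambda$, and $\nabla\Gamma$ is $\Lambda$-Lipschitz. The set $D$ may be unbounded or disconnected.
\end{definition}

\begin{definition}
The space $\Lambda^p_\beta(\R^d)$ consists of the $F\in L^p(\R^d)$ with $\|F(\cdot+h)-F\|_p\le C|h|^\beta$ for all $h\in\R^d$. A function $f$ on $\Dc$ belongs to $\Lambda^p_{\beta,loc}(\Dc)$ if each point of $\partial D$ has a neighborhood $V$ such that $f$ coincides on $\Dc\cap V$ with a member of $\Lambda^p_\beta(\R^d)$.
\end{definition}

For $\gamma,a>0$ and $\xi\in\partial D$, the approach region of \cite{KK2} is
\[
T_{\gamma,\phi,a}(\xi)=\Big\{x\in D:|x-\xi|^{\gamma+d}\phi(|x-\xi|^{-2})^{1/2}\le a\Psi(\delta_D(x))\Big\},
\qquad \Psi(t)=\frac{t^{d+2}\phi(t^{-2})^{3/2}}{\phi'(t^{-2})}.
\]

\begin{thm}\label{t:main}
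Assume {\bf(A-1)}--{\bf(A-4)} and {\bf(A-6)}. Let $p\in(1,\infty]$, $\beta>1/p$, $0<\gamma<\beta-1/p$ and $a>0$. Let $D$ be a $C^{1,1}$ open set, and let $f\in\Lambda^p_{\beta,loc}(\Dc)$ satisfy $\E_{x_0}|f(X_{\tau_D})|<\infty$ for some $x_0\in D$. Put $u_f(x)=\E_xf(X_{\tau_D})$. Then there is a Borel set $E\subset\partial D$ with $\mathcal H^{d-1}(E)=0$ such that, for every $\xi\in\partial D\setminus E$, the following two limits exist, are finite, and agree:
\[
\lim_{T_{\gamma,\phi,a}(\xi)\ni x\to\xi}u_f(x)=\lim_{t\to0+}\fint_{B(\xi,t)\setminus D}f(z)\rd z .
\]
\end{thm}

This contains the main theorem of \cite{KK2}. That theorem also assumes $\delta>1/p$ and, when $\delta\le1/2$, a lower scaling condition {\bf(A-5)} on $\phi$.

\begin{remark}
Several of our devices are borrowed. Lemma \ref{l:holder} is a variant of the pointwise inequalities of DeVore--Sharpley \cite{DS} and Haj{\l}asz \cite{Ha}. It is proved by the usual telescoping of dyadic averages, which also appears in \cite{Mi,KK2}. Comparison with an exterior ball, the hitting estimate \eqref{e:hit}, and the zero-one law argument in Lemma \ref{l:far} are classical. The averaging over centers in Lemma \ref{l:far} is modelled on the averaging over radii in \cite{BKK}. What we have not seen elsewhere is the reduction to vertical line integrals together with the proof of Lemma \ref{l:line}.
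\end{remark}

Section 2 lists the facts about $X$ that we quote. Section 3 proves the two observations above. Section 4 disposes of the distant data and completes the proof. The letter $C$ denotes a positive finite constant that may vary from line to line, and $\asymp$ means that a ratio lies between two such constants.

\section{Preliminaries}

The process $X$ is a rotation invariant, pure jump subordinate Brownian motion, and it is transient by {\bf(A-6)}. Write $j(|x|)$ for its L\'evy density and $g(|x-y|)$ for its Green function. Both $j$ and $g$ are positive, continuous and decreasing. Put
\[
\kappa(t)=\frac{\phi'(t^{-2})}{t^2\phi(t^{-2})}.
\]
Since $\phi$ is concave and increasing, $\kappa\le1$ and $\kappa(t/4)\le16\kappa(t)$.

We use three results of Kim and Mimica \cite[Proposition 4.5, Remark 4.3 and Theorem 1.2]{KM}. None of them involves the set $D$. The first is
\begin{equation}\label{e:g}
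g(t)\asymp\frac{\kappa(t)}{t^d\phi(t^{-2})},\qquad 0<t\le1 .
\end{equation}
The second is $j(t)\le Cj(t+1)$ for $t>1$. By iteration, for any $\varepsilon,M>0$,
\begin{equation}\label{e:j}
j(t)\le C(\varepsilon,M)\,j(t+M),\qquad t\ge\varepsilon .
\end{equation}
The third is the scale invariant Harnack inequality: there is $C=C(\phi,d)$ such that, for $0<b<1$, $y\in\R^d$ and Borel $h\ge0$,
\begin{equation}\label{e:H}
\E_xh(X_{\tau_{B(y,b)}})\le C\,\E_{x'}h(X_{\tau_{B(y,b)}}),\qquad x,x'\in B(y,b/2).
\end{equation}
(Unbounded $h$ are covered by monotone convergence.)

Let $G_U$ be the Green function of an open set $U$. By the Ikeda--Watanabe formula \cite{IW}, for $x\in U$ the law of $X_{\tau_U}$ under $\P_x$ has on $\overline U^{\,c}$ the density
\begin{equation}\label{e:IW}
K_U(x,z)=\int_UG_U(x,y)j(|y-z|)\rd y .
\end{equation}
Since $G_U$ increases with $U$, we have $K_D(x,z)\le K_U(x,z)$ when $x\in D\subset U$ and $z\notin\overline U$. Finally, $\P_x(X_{\tau_D}\in\partial D)=0$ for $x\in D$, as for any Lipschitz open set \cite{M,Sz}. In particular we may take $f$ to be Borel and set $f=0$ on $\partial D$.

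\section{Analysis in a boundary chart}

We begin with the data.

\begin{lemma}\label{l:holder}
Let $F\in\Lambda^p_\beta(\R^d)$ and $0<\nu<\beta-1/p$. There are a function $F^*$, equal to $F$ a.e., and a Borel function $H:\R^{d-1}\to[0,\infty]$ in $L^p(\R^{d-1})$ such that
\[
|F^*(z)-F^*(w)|\le\big(H(\wt z)+H(\wt w)\big)|z-w|^\nu\qquad\text{whenever }0<|z-w|\le1/2 .
\]
\end{lemma}

\begin{proof}
Let $r$ range over $1,\frac12,\frac14,\dots$, and put
\[
F_r(z)=\fint_{B(z,r)}F,\qquad m_r(z)=\fint_{B(z,r)}\fint_{B(z,r)}|F(y)-F(y')|\rd y\rd y'.
\]
If $p<\infty$, Jensen's inequality gives $r^{-\nu p}m_r(z)^p\le CH_r(\wt z)$, where
\[
H_r(\wt z)=r^{-2d-\nu p}\int_{\{y\in\R^d:\,|\wt y-\wt z|<r\}}\int_{|h|<2r}|F(y+h)-F(y)|^p\rd h\rd y .
\]
By Fubini's theorem, $\int H_r\le Cr^{(\beta-\nu)p-1}$, which is summable over $r$. Thus $H=(\sum_rH_r)^{1/p}$ is in $L^p$, and $m_r(z)\le Cr^\nu H(\wt z)$ for all $z$ and $r$. If $p=\infty$, the same bound holds with $H=1$. In either case,
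\begin{equation}\label{e:step}
|F_{r/2}(w)-F_r(z)|\le2^dm_r(z)\le Cr^\nu H(\wt z)\qquad\text{if }|z-w|\le r/2 .
\end{equation}
Take $w=z$ and sum. If $H(\wt z)<\infty$, then $F^*(z):=\lim_{r\to0}F_r(z)$ exists and
\[
|F^*(z)-F_r(z)|\le Cr^\nu H(\wt z).
\]
Put $F^*=0$ elsewhere. Then $F^*=F$ a.e.\ by Lebesgue's theorem. Given $z$ and $w$, choose $r$ with $r/4<|z-w|\le r/2$. The last bound at $z$ and at $w$, together with \eqref{e:step}, proves the lemma with $CH$ in place of $H$.
\end{proof}

Now fix a point of $\partial D$ and use its coordinate system. Fix $\rho>0$ with
\begin{equation}\label{e:rho}
10\rho<\min\{1,R,\Lambda^{-1},\lambda_0^{-1/2}\}.
\end{equation}
For $w\in B(0,4\rho)\setminus D$, let $\n=\n(w)$ be the unit vector in the direction $(-\nabla\Gamma(\wt w),1)$. Then
\begin{equation}\label{e:ball}
\n_d\ge1/\sqrt2\qquad\text{and}\qquad B(w-b\n,b)\subset\Dc\quad\text{for }0<b\le\rho .
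\end{equation}
Indeed, $|\nabla\Gamma(\wt w)|\le1$. If $w+h$ lies in the ball, then $h\cdot\n<-|h|^2/(2b)\le-\Lambda|h|^2/2$, so
\[
w_d+h_d<\Gamma(\wt w)+\nabla\Gamma(\wt w)\cdot\wt h-\Lambda|\wt h|^2/2\le\Gamma(\wt w+\wt h).
\]

The next lemma is the only estimate of $K_D$ that we need. Write
\[
A_s(x)=\{z\in\Dc:s\le|z-x|<2s\}.
\]

\begin{lemma}\label{l:line}
There is $C=C(\phi,d)$ such that, for all $x\in D\cap B(0,\rho)$, $0<s\le\rho$ and $\wt z\in\R^{d-1}$,
\[
\int_{\{z_d:\,(\wt z,z_d)\in A_s(x)\}}K_D(x,z)\rd z_d\le C\kappa(s)s^{1-d}.
\]
\end{lemma}

\begin{proof}
Put $b=s/4$. The set of integration lies in an interval of length $4s$. So its points are covered by at most $32$ vertical segments $\{w-te_d:0\le t\le b/2\}$ with upper endpoint $w\in\overline{A_s(x)}$. It suffices to treat one such segment. Let
\[
o=w-b\n(w),\qquad B=B(o,b),\qquad U=\overline B^{\,c},\qquad \ell=|x-o| .
\]
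Then $3b\le\ell<1$, and $D\subset U$ by \eqref{e:ball}.

\emph{The kernel $K_U(x,\cdot)$ is essentially radial.} For Borel $A\subset B$, let $v(y)=\P_y(X_{\tau_U}\in A)$. If $y$ lies on the sphere $S=\partial B(o,\ell)$, then $B(y,\ell/2)\subset U$. The strong Markov property and \eqref{e:H} give $v(y')\le Cv(y)$ for $|y'-y|<\ell/4$. Since $d\ge2$, any two points of $S$ are joined by $13$ such steps along a great circle. As $A$ is arbitrary,
\[
K_U(y',\cdot)\le CK_U(y,\cdot)\quad\text{a.e.\ in }B,\qquad y,y'\in S .
\]
Both sides are continuous in $B$, so this holds everywhere in $B$. (They are finite a.e., and \eqref{e:j} allows dominated convergence in \eqref{e:IW}.) If $z,z'\in B$ are equidistant from $o$, take a rotation $O$ about $o$ with $Oz=z'$. Then $K_U(x,z)=K_U(Ox,z')\le CK_U(x,z')$. Writing $k(q)$ for the mean of $K_U(x,\cdot)$ over $\partial B(o,q)$, we obtain
\[
K_D(x,z)\le K_U(x,z)\le Ck(|z-o|),\qquad z\in B .
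\]

\emph{The segment crosses the spheres transversally.} Let $q(t)=|w-te_d-o|=|b\n-te_d|$. For $0<t\le b/2$ we have $qq'=t-b\n_d\le-b/5$. Hence $b/2\le q<b$ and $q'\le-1/5$. Changing variables and using polar coordinates, we get
\[
\int_0^{b/2}K_D(x,w-te_d)\rd t\le C\int_{b/2}^bk(q)\rd q\le Cb^{1-d}\int_BK_U(x,z)\rd z\le Cb^{1-d}\,\P_x(\tau_U<\infty).
\]

\emph{The probability of hitting the ball.} Let $W(y)=\int_{B(o,2b)}g(|y-z|)\rd z$, the expected time spent in $B(o,2b)$. Since $\ell\ge3b$, we have $W(x)\le Cb^dg(b)$. For $y\in\overline B$, \eqref{e:g} and {\bf(A-2)} give
\[
W(y)\ge\int_{|z|<b}g(|z|)\rd z\asymp\int_0^b\frac{\phi'(t^{-2})}{t^3\phi(t^{-2})^2}\rd t=\frac1{2\phi(b^{-2})}.
\]
By the strong Markov property, $W(x)\ge\P_x(\tau_U<\infty)\inf_{\overline B}W$. Therefore
\begin{equation}\label{e:hit}
\P_x(\tau_U<\infty)\le Cb^dg(b)\phi(b^{-2})\le C\kappa(b)\le C\kappa(s),
\end{equation}
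and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We first show that data at a positive distance from $\xi$ do not affect the limit. Here the approach to $\xi$ is unrestricted.

\begin{lemma}\label{l:far}
Let $\xi\in\partial D$ and $\eta>0$, and suppose that $\E_{x_0}|f(X_{\tau_D})|<\infty$. As $D\ni x\to\xi$,
\[
\text{\rm(i)}\ \ \P_x(\tau_D<\tau_{B(\xi,\eta)})\to1,\qquad
\text{\rm(ii)}\ \ \E_x\big[|f(X_{\tau_D})|;\,X_{\tau_D}\notin B(\xi,\eta)\big]\to0 .
\]
\end{lemma}

\begin{proof}
Take $\xi=0$.

(i) By \eqref{e:ball} there is an open ball $V\subset D^c$ with $0\in\partial V$. Under $\P_0$, the vector $X_t$ is rotation invariant, is a.s.\ nonzero for $t>0$ by {\bf(A-2)}, and tends to $0$ as $t\to0$. So $\P_0(X_t\in V)\to1/2$. By Blumenthal's zero-one law, $X$ a.s.\ visits $V$ at arbitrarily small times. Hence there is a.s.\ a time $t$ with $X_t\in V$ and $\sup_{t'\le t}|X_{t'}|<\eta/2$. For all sufficiently small $x$, the path $x+X$ is then in $V$ at time $t$ and has not yet left $B(0,\eta)$. Dominated convergence gives (i).

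(ii) Let $u(x)$ be the expectation in (ii), now for all $x\in\R^d$. Then $u(x_0)<\infty$, $u=0$ on $B(0,\eta)\setminus D$, and $u(x)=\E_xu(X_{\tau_U})$ for every open $U\subset D$. Fix $0<b<\frac12\min\{1,\eta\}$ with $B(x_0,2b)\subset D$. Let $\pi$ be the law of $X_{\tau_{B(0,b)}}$ under $\P_0$. By \eqref{e:IW}, on $\{|z|>b\}$ its density lies between $m\,j(|z|+b)$ and $m\,j(|z|-b)$, where $m=\E_0\tau_{B(0,b)}$.

The function $u$ is bounded on $B(x_0,b)$ by \eqref{e:H}, and $\int u(x_0+z)\,\pi(\mathrm dz)=u(x_0)<\infty$. The lower bound on the density and \eqref{e:j} therefore give $\int u(z)j(|z|+1)\rd z<\infty$. The upper bound and \eqref{e:j} give $\pi(B(z,b/4))\le Cj(|z|+1)$ for $|z|\ge2b$, and for $|z|<2b$ this is trivial. Hence
\[
\int_{|y|<b/4}\E_yu(X_{\tau_{B(y,b)}})\rd y=\int u(z)\,\pi(B(z,b/4))\rd z<\infty .
\]
So we can fix a ball $B=B(y,b)$ with $|y|<b/4$ and $\E_yu(X_{\tau_B})<\infty$. Note that $B(0,b/2)\subset B\subset B(0,\eta)$.

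Let $x\in D\cap B(0,b/4)$ and $M>0$. Since $u=0$ on $B\setminus D$, the identity $u(x)=\E_xu(X_{\tau_{D\cap B}})$ and \eqref{e:H} yield
\[
u(x)=\E_x[u(X_{\tau_B});\tau_B\le\tau_D]\le M\,\P_x(\tau_{B(0,b/2)}\le\tau_D)+C\,\E_y\big(u(X_{\tau_B})-M\big)^+ .
\]
Let $x\to0$, using (i), and then let $M\to\infty$.
\end{proof}

The shape of the approach region enters through a single inequality. Fix $0<\theta<\delta$ with $\nu:=\gamma+\theta<\beta-1/p$. We claim that, if $x\in T_{\gamma,\phi,a}(\xi)$ and $r:=|x-\xi|\le\min\{1,\lambda_0^{-1/2}\}$, then
\begin{equation}\label{e:region}
\kappa(s)s^{1-d}(r+2s)^{d-1+\nu}\le Cs^\theta,\qquad\delta_D(x)\le s\le1,
\end{equation}
with $C$ independent of $x$ and $s$. For $s\ge r$ this is clear, because $\kappa\le1$. Suppose that $s<r$. By {\bf(A-3)} and $\lambda\phi'(\lambda)\le\phi(\lambda)$,
\[
\phi(\lambda t)\le\phi(\lambda)+\sigma\lambda\phi'(\lambda)\int_1^tv^{-\theta}\rd v\le Ct^{1-\theta}\phi(\lambda),\qquad t\ge1,\ \lambda\ge\lambda_0 .
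\]
By \eqref{e:g}, $\Psi(t)$ is comparable on $(0,1]$ to the increasing function $g(t)^{-1}\phi(t^{-2})^{-1/2}$. Hence
\[
r^{\gamma+d}\phi(r^{-2})^{1/2}\le a\Psi(\delta_D(x))\le C\Psi(s)=C\frac{s^d\phi(s^{-2})^{1/2}}{\kappa(s)}\le C\frac{s^d}{\kappa(s)}\Big(\frac rs\Big)^{1-\theta}\phi(r^{-2})^{1/2}.
\]
This rearranges to $\kappa(s)s^{1-d}r^{d-1+\nu}\le Cs^\theta$, which proves \eqref{e:region}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Work in the coordinate system of a boundary point. Choose $\rho$ satisfying \eqref{e:rho}, so small that $f$ agrees on $\Dc\cap B(0,4\rho)$ with some $F\in\Lambda^p_\beta(\R^d)$. Countably many such balls $B(0,\rho)$ cover $\partial D$, so it suffices to consider $\xi\in\partial D\cap B(0,\rho)$.

Take $F^*$ and $H$ from Lemma \ref{l:holder}. Almost every point of $\R^{d-1}$ is a Lebesgue point of $H$ at which $H$ is finite. Since $\Gamma$ is Lipschitz, $\wt\xi$ is such a point for all $\xi$ outside a Borel $\mathcal H^{d-1}$-null set. Fix such a $\xi$, and put $L=F^*(\xi)$ and $\Phi=H+H(\wt\xi)$. Then
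\begin{equation}\label{e:data}
|f(z)-L|\le|z-\xi|^\nu\Phi(\wt z)\ \text{ for a.e.\ }z\in\Dc\cap B(0,4\rho),\qquad
\int_{|\wt z-\wt\xi|<t}\Phi(\wt z)\rd\wt z\le Ct^{d-1}\ \text{ for }t\le1 .
\end{equation}
For $t\le\rho$ this gives $\int_{B(\xi,t)\setminus D}|f-L|\le Ct^{d+\nu}$, while $|B(\xi,t)\setminus D|\asymp t^d$ by \eqref{e:ball}. So the averages of $f$ in the theorem converge to $L$.

Let $0<\eta\le\rho/2$, and let $x\in T_{\gamma,\phi,a}(\xi)\cap B(0,\rho)$ with $r=|x-\xi|<\eta$. On $A_s(x)$ we have $|z-\xi|<r+2s$. For $\delta_D(x)\le s\le2\eta$, use \eqref{e:data}, integrate first in $z_d$ by Lemma \ref{l:line}, and apply \eqref{e:region}:
\[
\int_{A_s(x)}|f(z)-L|\,K_D(x,z)\rd z\le C(r+2s)^\nu\,\kappa(s)s^{1-d}\int_{|\wt z-\wt\xi|<r+2s}\Phi(\wt z)\rd\wt z\le Cs^\theta .
\]
The sets $A_s(x)$ with $s=2^k\delta_D(x)\le2\eta$, $k\ge0$, cover $\Dc\cap B(\xi,\eta)$. Summing the geometric series gives
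\[
\E_x\big[|f(X_{\tau_D})-L|;\,X_{\tau_D}\in B(\xi,\eta)\big]\le C\eta^\theta,
\]
with $C$ independent of $x$ and $\eta$. Together with Lemma \ref{l:far}(ii), this shows that the expectation defining $u_f(x)$ converges absolutely for such $x$ near $\xi$, and that
\[
|u_f(x)-L|\le C\eta^\theta+\E_x\big[|f(X_{\tau_D})|;\,X_{\tau_D}\notin B(\xi,\eta)\big]+|L|\,\P_x(\tau_{B(\xi,\eta)}\le\tau_D).
\]
By Lemma \ref{l:far}, the last two terms tend to $0$ as $x\to\xi$. Since $\eta$ is arbitrary, $u_f(x)\to L$ along $T_{\gamma,\phi,a}(\xi)$.
\end{proof}

\end{document}
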